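\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{\textbf{QUADRATURES AND THE HUYGENS PRINCIPLE FOR HYPERBOLIC OPERATORS WITH CONSTANT COEFFICIENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} The homogeneous hyperbolic operators and systems in four variables whose fundamental solutions can be expressed by generalized quadratures are determined. They are exactly those whose characteristic surface is a union of planes, quadrics and cones. No restriction is imposed on the order or on the singularities of this surface. In particular, the Green tensor of an anisotropic elastic medium has such an expression if and only if the slowness surface consists of ellipsoids. In any even number of variables, an irreducible strictly hyperbolic factor of degree at least three rules out quadratures. All hyperbolic operators with constant coefficients in at most five variables that satisfy the strong Huygens principle are also listed.

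\tableofcontents

\section{Introduction}

The {\em fundamental solution} of a hyperbolic operator $P(\partial)$ in $\R^n$ is the solution $E$ of the equation $P(\partial)E=\delta$ that is supported in the propagation cone. If $P=a$ is homogeneous, then $E$ is expressed by Abelian integrals over hyperplane sections of the {\em characteristic hypersurface} $A=\{a=0\}\subset\CP^{n-1}$. These formulas of Herglotz and Petrovsky underlie the theory of lacunas (\cite{Pet}, \cite{ABG}, see also~\cite{Vas}). We consider two classical questions about $E$. When can it be written in closed form? When does it vanish outside a hypersurface?

We understand a closed form in the wide sense of Liouville, so that algebraic operations, exponentials and indefinite integrals are allowed. Such functions are called {\em Liouvillian} (see Sec.~\ref{prelim}). In the physical case $n=4$, closed formulas are known for isotropic elasticity and for some anisotropic media with ellipsoidal slowness surfaces (\cite{BCN}, \cite{Vav}). For general media and for biaxial crystals one has integral representations (\cite{OW}, \cite{BQ}). To our knowledge, the operators admitting a closed formula have not been classified before. The main difficulty is that the surfaces arising from systems are singular, so that results on generic surfaces do not apply to them.

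\begin{theorem*}(see Sec.~\ref{main4}) The fundamental solution of a homogeneous hyperbolic operator or system in four variables is Liouvillian if and only if each irreducible component of its characteristic surface is a plane, a quadric, or a cone over a plane curve.
\end{theorem*}

\begin{theorem*}(see Sec.~\ref{strict}) Let $n\geqslant4$ be even. If a homogeneous hyperbolic polynomial has an irreducible strictly hyperbolic factor of degree at least three, then its fundamental solution is not Liouvillian.
\end{theorem*}

An operator satisfies the {\em strong Huygens principle} if the support of $E$ has no interior points. Hadamard's problem asks for all such operators, see~\cite{BV}. With constant coefficients, examples of higher order were found by G{\aa}rding~\cite{Gar47} and by Vainberg and Gindikin~\cite{VG}. The smallest of G{\aa}rding's examples of order greater than two is the determinant of a symmetric $3\times3$ matrix, which has six variables. A polynomial is called {\em complete} if it cannot be written in terms of fewer than $n$ linear forms. Otherwise $E$ is supported in a hyperplane, and the principle holds trivially.

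\begin{theorem*}(see Sec.~\ref{classif}) A complete hyperbolic polynomial $P$ in $n\leqslant5$ variables satisfies the strong Huygens principle if and only if, in suitable real linear coordinates, either

a) $n=4$ and $P=q(\xi+\beta)$, where $\beta\in\C^4$, or

b) $n=5$ and $P=p(\xi_5)\,q(\xi'+\beta(\xi_5))$, where $\xi'=(\xi_1,\dots,\xi_4)$, $p$ is a non-constant polynomial, and $\beta$ is a rational vector function bounded at infinity.

Here $q=c_0(\xi_1^2-\xi_2^2-\xi_3^2-\xi_4^2)$, $c_0\neq0$.
\end{theorem*}

Thus irreducible complete homogeneous examples of order greater than two do not exist for $n\leqslant5$. They exist for every $n\geqslant6$, and we do not classify them. For all $n$ we obtain a sharp bound on the order when $A$ has a non-degenerate simple real point (Sec.~\ref{more}).

The first two theorems are proved by Picard--Lefschetz theory. Its use as an obstruction to closed formulas for integrals is developed in Vassiliev's book~\cite{Vas}, and the Galois theory behind it in Khovanskii's book~\cite{Kh}. The work closest in method is that of Shan~\cite{Shan} on volumes cut off from convex bodies. There, Deligne's semisimplicity theorem is used to show that a vanishing cycle is homologous to zero on a resolved hyperplane section. Sec.~\ref{ram} and the first step of Proposition~\ref{quadric} adapt this idea. We combine it with Brylinski's description~\cite{Br} of the Fourier transform, which separates the contribution of each component of $A$ from that of the singular locus. Hyperbolicity then forces the degree down to two. The third theorem rests on a second-order version of the localization of Atiyah, Bott and G{\aa}rding~\cite{ABG}.

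{\em Remarks.} The variables of the symbol are denoted by $\xi$, and those of the fundamental solution by $x$. We write $H_x\subset\CP^{n-1}$ for the hyperplane $x\cdot\xi=0$. ``General'' means ``outside a proper algebraic subset''. Cohomology has complex coefficients.

\section{Hyperbolic polynomials and fundamental solutions}\label{prelim}

A polynomial $P$ of degree $m$ with principal part $a$ is {\em hyperbolic} with respect to $\theta\in\R^n$ if $a(\theta)\neq0$ and $P(t\theta+i\xi)\neq0$ for all real $\xi$ and all $t>t_0$. Then $a$ and the factors of $P$ are hyperbolic. For the form $a$, the condition means that the roots of $t\mapsto a(\xi-t\theta)$ are real for real $\xi$. We call these roots the {\em eigenvalues} of $\xi$. The form is {\em strictly hyperbolic} if they are distinct for $\xi\notin\R\theta$. Let $\Gamma=\Gamma(a)$ be the set of vectors whose eigenvalues are all positive. We use the following standard facts (\cite{ABG}, Part~I, \S3; \cite{Ho}, Sec.~12.4).

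1) The form $a/a(\theta)$ is real. The cone $\Gamma$ is open and convex, and $a$ is hyperbolic with respect to every vector of $\Gamma$. If $a$ is complete, then $\overline\Gamma$ contains no line.

2) Let $a$ have multiplicity $\mu$ at a real point $v$. The {\em localization} $a_v(\xi)=\lim_{\varepsilon\to0}\varepsilon^{-\mu}a(v+\varepsilon\xi)$ is hyperbolic with respect to $\theta$, and $\Gamma\subset\Gamma(a_v)$.

3) (Svensson.) A polynomial $P$ with hyperbolic principal part $a$ is hyperbolic if and only if
\begin{equation}\label{weaker}
|P(\xi)|\leqslant C\sum\nolimits_\alpha|\partial^\alpha a(\xi)|\quad\text{on }\R^n.
\end{equation}
In particular, a hyperbolic $P$ is complete if and only if $a$ is complete.

\begin{lemma}\label{boundary}
Let $v\in\partial\Gamma$. a) For real $\xi$, the polynomial $s\mapsto a(\xi+sv)$ either has only real roots or is identically zero. b) If $\xi\in\Gamma(a_v)$, then $v+\varepsilon\xi\in\Gamma$ for small $\varepsilon>0$.
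\end{lemma}

\textbf{Proof.} Item a) follows from 1) and Hurwitz's theorem. In b), $m-\mu$ eigenvalues of $v+\varepsilon\xi$ tend to the positive eigenvalues of $v$. The other $\mu$, divided by $\varepsilon$, tend to the eigenvalues of $\xi$ with respect to $a_v$. $\Box$

Let $\cO=\C[\xi]$, and let $\cD$ be the algebra of differential operators with polynomial coefficients. For $f\in\cO[1/P]$ and large $t$, put
$$E_f(x)=(2\pi i)^{-n}\int_{t\theta+i\R^n}f(\xi)e^{x\cdot\xi}\,d\xi .$$
This distribution has finite order and is supported in the cone dual to $\Gamma$. The fundamental solution is $E_{1/P}$. The map $f\mapsto E_f$ is injective, and
\begin{equation}\label{fourier}
E_{\xi_jf}=\partial_jE_f,\qquad E_{\partial_jf}=-x_jE_f .
\end{equation}
Hence $\cD E_f$ is the {\em Fourier transform} of the module $\cD f$. By Bernstein's theorem these modules are holonomic, see~\cite{HTT}. Therefore $E_f$ is analytic outside a real algebraic hypersurface $\{\Delta=0\}$. The finitely many connected components of its complement will be called {\em chambers}.

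\begin{lemma}\label{support}
The support of $E_f$ has no interior points if and only if $R(\partial)f=0$ for some non-zero polynomial $R$.
\end{lemma}

\textbf{Proof.} If the support has no interior points, then $E_f$ vanishes in each chamber. A distribution of finite order supported in $\{\Delta=0\}$ is annihilated by a power of $\Delta$. Both implications now follow from \eqref{fourier}. $\Box$

\begin{definition}
An analytic germ is \textbf{Liouvillian} (representable by generalized quadratures) if it lies in a differential field obtained from $\C(x)$ by finitely many adjunctions of algebraic elements, integrals of closed $1$-forms, and exponentials of such integrals. The distribution $E_f$ is Liouvillian if its germs in all chambers are Liouvillian.
\end{definition}

\section{Monodromy of a fundamental solution}

In this section $a$ is homogeneous. We attach a local system to every irreducible factor of $a$ (Sec.~\ref{sections}). Then we show that, for even $n$, this system is either zero or an obstruction to quadratures, provided that the dual variety of the factor is a hypersurface (Sec.~\ref{ram}).

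\subsection{The Fourier transform and hyperplane sections}\label{sections}

Let $N$ be a subquotient of the $\cD$-module $\cO[1/a]$. It is regular holonomic and is graded by the Euler operator. On $\C^n\setminus0$ its de Rham complex is, up to a shift, the pull-back of a perverse sheaf $G_N$ on $\CP^{n-1}$. On a Zariski open set the Fourier transform $\widehat N$ is a flat connection. Denote its local system of horizontal sections by $\cL(N)$. The functor $\cL$ is exact.

\begin{proposition}\label{bry}(Brylinski~\cite{Br}, \S\S7, 9; Hotta and Kashiwara~\cite{HK}, \S3)

a) The module $\widehat N$ is regular holonomic. Its characteristic variety, as a subset of $\C^n_\xi\times\C^n_x$, coincides with that of $N$.

b) On a Zariski open set, $\cL(N)$ has the same non-constant composition factors as the local system with fibers $H^*(H_x,G_N)$.
\end{proposition}

Item b) expresses the agreement of the Fourier and Radon transforms modulo constant sheaves, see also~\cite{Rei}.

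A local system is called {\em almost solvable} if its monodromy group has a solvable subgroup of finite index. This property passes to subquotients and extensions.

\begin{lemma}\label{galois}
Let $f\in\cO[1/a]$. Then $E_f$ is Liouvillian if and only if $\cL(\cD f)$ is almost solvable.
\end{lemma}

\textbf{Proof.} Put $M=\C(x)\otimes\cD E_f$. Let $M_i$ be the space over $\C(x)$ spanned by the derivatives of the restriction of $E_f$ to the $i$-th chamber. Each $M_i$ is a quotient of $M$. An element of $\cD E_f$ vanishing in all chambers is annihilated by a polynomial, so $M$ embeds in $\bigoplus M_i$.

By the Picard--Vessiot--Kolchin theorem, the restriction to the $i$-th chamber is Liouvillian if and only if the differential Galois group of $M_i$ has a solvable identity component. Since $M_i$ is regular, this group is the Zariski closure of the monodromy group (see~\cite{Kol}, \cite{Kh}). $\Box$

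Let $b$ be an irreducible factor of $a$, and let $B=\{b=0\}\subset\CP^{n-1}$. Denote by $N_b$ the simple $\cD$-module that agrees with $\cO[1/b]/\cO$ near a general point of the cone $\{b=0\}$. The sheaf $G_{N_b}$ is the intersection complex of $B$, see~\cite{HTT}.

\begin{lemma}\label{factor}
a) If $b$ divides the denominator of $f\in\cO[1/a]$ in lowest terms, then $N_b$ is a composition factor of $\cD f$.

b) If $\cL(N_b)=0$, then there are forms $g$ of arbitrarily large degree, not divisible by $b$, such that the support of $E_{g/b}$ has no interior points.
\end{lemma}

\textbf{Proof.} a) Near a general point of $\{b=0\}$, the function $f$ generates $\cO[1/b]$.

b) No non-zero element of $\cO[1/b]/\cO$ is supported in codimension two. Hence any simple submodule of this module is $N_b$. Multiplying a non-zero homogeneous element of it by a power of $b$ and by a general form, we obtain an element $g/b$ as in the statement. The equality $\cL(N_b)=0$ means that $R(\partial)(g/b)$ is a polynomial for some $R\neq0$. A further differentiation annihilates this polynomial, and Lemma~\ref{support} applies. $\Box$

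\subsection{Ramification around the dual hypersurface}\label{ram}

Suppose that the projectively dual variety $B^*$ is a hypersurface. Let $\pi:\widetilde B\to B$ be a resolution that is an isomorphism over the smooth locus, and put $Y_x=\pi^{-1}(H_x)$. Stratify $\widetilde B$ and $B$ by smooth irreducible varieties so that every stratum of $\widetilde B$ maps submersively to a stratum of $B$. We take the smooth locus of $B$ as one of the strata.

\begin{lemma}\label{node}
For general $x\in B^*$, the hyperplane $H_x$ is transversal to all strata of $\operatorname{Sing}B$. The variety $Y_x$ has exactly one singular point, and this point is non-degenerate.
\end{lemma}

\textbf{Proof.} The hyperplanes that are not transversal to a stratum $T\subset\operatorname{Sing}B$ belong to $\overline T{}^*$. This irreducible variety differs from $B^*$ by biduality, and therefore does not contain it. If $H_x$ is transversal to $T$, then $Y_x$ is smooth over $T$. By biduality again, a general tangent hyperplane touches the smooth locus at a single point, and the tangency is non-degenerate. $\Box$

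Let $\gamma$ be the monodromy around a general point of $B^*$. By the Picard--Lefschetz formula, it acts on $H^{n-3}(Y_x)$ as
\begin{equation}\label{PL}
\gamma(h)=h\pm\langle h,\delta\rangle\delta ,
\end{equation}
where $\delta$ is the class of the vanishing cycle. It acts trivially in the other degrees.

\begin{lemma}\label{alternative}
Let $n\geqslant4$ be even and let $B^*$ be a hypersurface. If $\cL(N_b)$ is almost solvable, then it is zero.
\end{lemma}

\textbf{Proof.} Suppose that $\cL=\cL(N_b)\neq0$. The module $\widehat N_b$ is simple and regular. Hence $\cL$ is irreducible and $\widehat N_b$ is its minimal extension.

If $\gamma$ acted trivially on $\cL$, then $\widehat N_b$ would be a flat connection near a general point of the cone over $B^*$. But by Proposition~\ref{bry}~a) its characteristic variety contains the conormal variety of the cone over $B$, which is also the conormal variety of the cone over $B^*$. So $\gamma$ acts non-trivially on $\cL$.

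By the decomposition theorem~\cite{BBD}, the intersection complex of $B$ is, up to a shift, a direct summand of $R\pi_*\C$. By Proposition~\ref{bry}~b), the non-constant system $\cL$ is then a composition factor of $H^*(Y_x)$. Since $n-3$ is odd, we have $\langle\delta,\delta\rangle=0$, and \eqref{PL} is unipotent. Thus the monodromy group of $\cL$ contains a non-trivial unipotent element.

The Zariski closure of an irreducible linear group is reductive. If the group is almost solvable, the identity component of the closure is a torus. Such a group has no non-trivial unipotent elements, a contradiction. $\Box$

\section{Quadratures in four variables}

\subsection{Hyperbolic surfaces}

In this subsection $B=\{b=0\}\subset\CP^3$ is an irreducible hyperbolic surface and $\Gamma=\Gamma(b)$.

\begin{lemma}\label{developable}
If $B^*$ is not a surface, then $B$ is a plane or a cone.
\end{lemma}

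\textbf{Proof.} By the classification of developable surfaces, the only other possibility is the tangent developable of a non-planar curve $C$. The real points of $B$ are Zariski dense. Through a general real point there passes a unique ruling, and this ruling touches $C$ at a unique point. Both are real. Hence $C$ has a real arc. Choose a point of this arc at which the first three derivatives are independent.

Take a real plane $H$ through this point and $\theta$, transversal to the arc. In suitable real affine coordinates the arc is $(s,u_1(s),u_2(s))$ and $H$ is the zero set of the first coordinate. The tangent lines meet $H$ along the curve
$$\kappa(s)=(0,\;u_1-su_1',\;u_2-su_2').$$
Here $\kappa'(0)=0$, while $\kappa''(0)$ and $\kappa'''(0)$ are independent. This is an ordinary cusp, so $\kappa(s)$ is non-real for small non-real $s$.

The composition of $\kappa$ with the projection of $H$ from $\theta$ is a non-constant real analytic function with a critical point at $s=0$. Such a function takes real values at some small non-real $s$. We obtain a real line through $\theta$ containing a non-real point of $B$, which contradicts hyperbolicity. $\Box$

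\begin{proposition}\label{quadric}
If $B^*$ is a surface and $\cL(N_b)=0$, then $B$ is a quadric.
\end{proposition}

\textbf{Proof.} For general $x$, the curve $Y_x$ is the normalization of the irreducible curve $B\cap H_x$, and $H^*(H_x,G_{N_b})=H^*(Y_x)$ up to a shift. By Proposition~\ref{bry}~b), all composition factors of $H^1(Y_x)$ are constant. This local system is semisimple by Deligne's theorem (\cite{De}, 4.2.6), so its monodromy is trivial. Formula \eqref{PL} gives $\delta=0$. Hence the vanishing circle separates the Riemann surface. For general $x\in B^*$, the nodal curve $Y_x$ therefore has two irreducible components, each containing one branch of the node.

The set $\partial\Gamma$ is a real hypersurface in $\R^4$, so its image in $B$ is Zariski dense. Choose a smooth point $v\in\partial\Gamma$ whose tangent plane $H=H_x$ is general in $B^*$. By Lemma~\ref{node}, the curve $B\cap H$ is reduced, and $\pi$ maps $Y_x$ onto it finitely and birationally. Thus $B\cap H=C_1\cup C_2$, where $C_1\neq C_2$ are irreducible and each has one smooth branch at $v$.

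The second fundamental form of $B$ at $v$ is non-degenerate. Since $\Gamma$ is convex, it is definite. The two branches are therefore non-real and complex conjugate, and $C_2=\overline{C_1}$. In particular, $C_1$ has only finitely many real points.

By Lemma~\ref{boundary}~a), a general real line in $H$ through $v$ meets $B$ only at real points. So it meets $C_1$ only at $v$, and it does so transversally. Hence $C_1$ and $C_2$ are lines, and $\deg B=2$. $\Box$

Over $\C$, surfaces with reducible tangent sections are described by the Kronecker--Castelnuovo theorem. The real argument above replaces that theorem.

\subsection{The main theorem}\label{main4}

\begin{theorem}\label{T1}
Let $a$ be a hyperbolic form in four variables, and let $g$ be a polynomial coprime to $a$. Then $E_{g/a}$ is Liouvillian if and only if each irreducible component of $A$ is a plane, a quadric or a cone.
\end{theorem}

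\textbf{Proof.} Let $E_{g/a}$ be Liouvillian, and let $B=\{b=0\}$ be a component that is neither a plane nor a cone. By Lemma~\ref{developable}, $B^*$ is a surface. By Lemmas~\ref{galois} and~\ref{factor}~a), the system $\cL(N_b)$ is almost solvable. It is zero by Lemma~\ref{alternative}, and $B$ is a quadric by Proposition~\ref{quadric}.

Conversely, let all components be of the three listed types. It suffices to show that $\cL(\cO[1/a])$ is almost solvable. For this module and general $x$, the cohomology in Proposition~\ref{bry}~b) is
$$H^k(H_x\setminus A)\simeq H_{4-k}(H_x,A\cap H_x).$$
So we only need to consider the homology of the plane curve $A\cap H_x$. The monodromy acts through a finite group on the set of its components and on its dual graph. What remains is the first homology of the normalized components. For planes and quadrics it is zero. For a cone, the projection from the vertex identifies all general sections with one fixed curve, so the monodromy is trivial. Thus the local system has a filtration whose quotients have finite monodromy. $\Box$

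Consider a square system whose symbol has homogeneous entries and whose determinant is a hyperbolic form $a$. The entries of its fundamental matrix are the distributions $E_f$, where $f$ runs over the entries of the inverse symbol. Every irreducible factor of $a$ occurs in the denominator of some such $f$, since the determinant of the inverse is $1/a$. Hence the criterion of Theorem~\ref{T1} holds for systems as well.

\begin{corollary}
The Green tensor of elastodynamics in a homogeneous strongly elliptic medium is Liouvillian if and only if the slowness surface is a union of three ellipsoids, not necessarily distinct.
\end{corollary}

\textbf{Proof.} The slowness surface is the real part of the sextic $A$. It is bounded, so $A$ contains no real line. A hyperbolic plane or cone contains real lines. Therefore only ellipsoids remain in the list of Theorem~\ref{T1}. $\Box$

\begin{example}
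The Fresnel surface of a biaxial crystal is an irreducible quartic with $16$ nodes, and it is not a cone. Hence the fundamental matrix of crystal optics, studied in~\cite{OW} and~\cite{BQ}, is not Liouvillian for any biaxial crystal.
\end{example}

\section{Strictly hyperbolic operators in even dimensions}\label{strict}

Let $b$ be a strictly hyperbolic form of degree $m\geqslant3$. Its complex singularities may be arbitrary. Choose coordinates $\xi=(\tau,\eta)$ and $x=(t,y)$ with $\theta=(1,0)$, and write
$$b=\prod_{j=1}^m(\tau-\lambda_j(\eta)),\qquad\lambda_1>\dots>\lambda_m\quad\text{for }\eta\neq0 .$$
The functions $\lambda_j$ are analytic for $\eta\neq0$, and $\lambda_m(-\eta)=-\lambda_1(\eta)$. The compact sets $W_j=\{-\nabla\lambda_j(\eta)\mid\eta\neq0\}$ are the sheets of the wave front at time $t=1$. We have $W_1=W_m$.

\begin{lemma}\label{fronts}
$W_1\cap W_j=\varnothing$ for $1<j<m$.
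\end{lemma}

\textbf{Proof.} Otherwise one hyperplane is tangent to the sheet $\tau=\lambda_1(\eta)$ at a point $v\in\partial\Gamma(b)$ and to the sheet $\tau=\lambda_j(\eta)$ at a point $v'$. These vectors are independent. The line $v'+\R v$ does not lie in $\{b=0\}$, since it would then lie in the $j$-th sheet, and so would $v$.

Hence $b(v'+sv)$ has a root of finite multiplicity $k\geqslant2$ at $s=0$. Since $\partial_\theta b(v')\neq0$, the small roots of $b(v'+\varepsilon\theta+sv)$ satisfy $s^k\sim c\varepsilon$ with $c\neq0$. For a suitable sign of $\varepsilon$ some of them are non-real. This contradicts Lemma~\ref{boundary}~a). $\Box$

\begin{theorem}\label{T2}
Let $n\geqslant4$ be even, let $a$ be a hyperbolic form, and let $f\in\cO[1/a]$. Suppose that the denominator of $f$ has an irreducible strictly hyperbolic factor $b$ of degree $m\geqslant3$. Then $E_f$ is not Liouvillian.
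\end{theorem}

\textbf{Proof.} 1) All non-zero real points of $\{b=0\}$ are smooth, so $b$ is complete. The projectivization of $\partial\Gamma(b)$ is thus a smooth compact convex hypersurface in an affine chart. Its curvature is non-degenerate at a point farthest from the origin. Hence $B^*$ is a hypersurface.

Suppose that $E_f$ is Liouvillian. By Lemmas~\ref{galois}, \ref{factor} and~\ref{alternative}, there is a form $g$ not divisible by $b$, with $\nu=\deg g-m+1\geqslant0$, such that the support of $E=E_{g/b}$ has no interior points.

2) From now on $t>0$. The distribution $E(t,\cdot)$ has compact support, and its Fourier transform is
$$\sum_jc_j(\eta)e^{it\lambda_j(\eta)},\qquad c_j(\eta)=(g/\partial_\tau b)(i\lambda_j(\eta),i\eta).$$
The functions $c_j$ are positively homogeneous of degree $\nu$. None of them is identically zero, since each sheet is Zariski dense in $\{b=0\}$.

Let $E_j$ be the inverse Fourier transform of $\psi c_je^{it\lambda_j}$, where the smooth function $\psi(\eta)$ vanishes near $0$ and equals $1$ for large $\eta$. The difference $E-\sum E_j$ is a Schwartz function of $y$, depending smoothly on $t$. Integration by parts shows that $E_j$ is smooth for $y/t\notin W_j$ and decreases rapidly, with all derivatives, as $y\to\infty$. In particular, $E$ is smooth for $y/t\notin\bigcup W_j$, and so it vanishes there.

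3) By Lemma~\ref{fronts}, there is $\chi\in C_0^\infty(\R^{n-1})$ equal to $1$ near $W_1$ and to $0$ near $W_2,\dots,W_{m-1}$. Put $u=\chi(y/t)E$. The cut-off is locally constant near the support of $E$, so $b(\partial)u=0$. Moreover, $u$ has the same homogeneity as $E$. Its Fourier transform $U(t,\eta)$ is entire in $\eta$ and has the form $\sum d_j(\eta)e^{it\lambda_j(\eta)}$, where the $d_j$ are positively homogeneous of degree $\nu$.

By step 2), the difference $u-E_1-E_m$ and its derivatives in $t$ are Schwartz functions of $y$. Take the derivatives of orders $0,\dots,m-1$ at $t=1$ and invert the Vandermonde matrix of the $\lambda_j$. We find that $d_1-c_1$, $d_m-c_m$ and $d_2,\dots,d_{m-1}$ decrease rapidly. Being homogeneous, they vanish. Thus
$$U=c_1e^{it\lambda_1}+c_me^{it\lambda_m}.$$

4) Expand the identity $U(1,t\eta)=t^\nu U(t,\eta)$ in powers of $t$. Since $U(1,\cdot)$ is entire, all the functions $s_k=c_1\lambda_1^k+c_m\lambda_m^k$ are polynomials. They satisfy
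$$s_{k+2}=(\lambda_1+\lambda_m)s_{k+1}-\lambda_1\lambda_ms_k,\qquad s_0s_2-s_1^2=c_1c_m(\lambda_1-\lambda_m)^2\not\equiv0 .$$
The equations with $k=0,1$ show that $\lambda_1+\lambda_m$ and $\lambda_1\lambda_m$ are rational. So $\lambda_1$ has degree at most two over $\C(\eta)$. But its minimal polynomial is $b$, a contradiction. $\Box$

The moment argument in step 4) is of the kind used by Boman~\cite{Bo} for Radon transforms supported in a hypersurface.

\section{The strong Huygens principle}

Call a polynomial $P$ in a given set of variables a {\em Huygens polynomial} if $R(\partial)(1/P)=0$ for some non-zero operator $R(\partial)$ in these variables. By Lemma~\ref{support}, for hyperbolic $P$ this is the strong Huygens principle.

\subsection{Localization along a stratum}

Assign integer weights to a system of linear coordinates. The {\em initial form} of $P$ is the sum of its terms of lowest weight. The principal part is a special case.

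\begin{lemma}\label{initial}
The factors and the initial forms of a Huygens polynomial are Huygens polynomials in the same variables.
\end{lemma}

\textbf{Proof.} If $P=P_1P_2$, then $R^{\deg P_2+1}$ annihilates $P_2/P$ by the Leibniz formula. For the second claim, take the terms of lowest weight in the identity $R(\partial)(1/P)=0$. $\Box$

Let $a$ be a hyperbolic form of degree $m$. Let $Z\subset A$ be a real analytic submanifold of dimension $d$, consisting of real points, along which $a$ has constant multiplicity $\mu$. Fix $v\in Z$. Choose real linear coordinates $(\xi_0,z,w)\in\R\times\R^d\times\R^{n-1-d}$ such that $v=(1,0,0)$ and $Z$ is given in the chart $\xi_0=1$ by
$$w=\varphi(z)=Q(z)+O(|z|^3),$$
where $Q$ is a vector of quadratic forms. We call $(Z,v)$ {\em non-degenerate} if the form $y\cdot Q$ is non-degenerate for some covector $y$. For $d=0$ this condition is void.

Near $v$ we have $a(1,z,w)=\sum_{|\alpha|=\mu}c_\alpha(z,w)(w-\varphi(z))^\alpha$ with analytic $c_\alpha$. Hence $a_v$ depends only on $w$. The initial form of $a$ for the weights $0,1,2$ of $\xi_0,z,w$ is
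\begin{equation}\label{model}
\xi_0^{\,m-\mu}\,a_v\bigl(w-Q(z)/\xi_0\bigr).
\end{equation}

\begin{lemma}\label{key}
Let $a$ be a Huygens polynomial and let $(Z,v)$ be non-degenerate. Then either $a_v$ is a Huygens polynomial in the variables $w$, or $d$ is even and $m-\mu\leqslant d/2$.
\end{lemma}

\textbf{Proof.} Put $s=m-\mu$. Let $F(y)$ be the fundamental solution of $a_v(w)$. Let $(\xi_0,z)$ vary in a compact subset of $\R_{>0}\times\R^d$, and let $\operatorname{Re}w$ be a large multiple of the $w$-component of $\theta$. The reciprocal of \eqref{model} equals
$$\bigl\langle F(y),\,e^{-y\cdot w}g_y\bigr\rangle,\qquad g_y(\xi_0,z)=\xi_0^{-s}e^{\,y\cdot Q(z)/\xi_0}.$$
By Lemma~\ref{initial}, it is annihilated by a non-zero operator $R(\partial_0,\partial_z,\partial_w)$. The Laplace transform is injective, so $F(y)\,R(\partial_0,\partial_z,-y)g_y=0$.

If $a_v$ is not a Huygens polynomial, then $F$ is a non-vanishing analytic function on some open set. Choose $y$ in this set so that $y\cdot Q$ is non-degenerate and $R(\cdot,\cdot,-y)\neq0$. Then $g_y$ satisfies a non-trivial equation with constant coefficients. After a complex linear change of $z$, the same is true of $\xi_0^{-s}e^{-z\cdot z/4\xi_0}$.

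The Fourier transform of the last function in $z$ is proportional to $\xi_0^{\,d/2-s}e^{-\xi_0|k|^2}$. For general $k$ it satisfies a non-trivial ordinary differential equation in $\xi_0$ with constant coefficients. Hence $d/2-s$ is a non-negative integer. $\Box$

\begin{lemma}\label{stratum}
Let $a$ be complete and $n\geqslant2$. Then there is a non-degenerate pair $(Z,v)$, with $Z$ connected and semi-algebraic and $v\in\partial\Gamma$, such that $\mu<m$ and $a_v$ is complete in the variables $w$. If $\Gamma$ is not polyhedral, one can take $d>0$.
\end{lemma}

\textbf{Proof.} For a suitable linear form $\xi_0$, the set $K=\overline\Gamma\cap\{\xi_0=1\}$ is a compact convex body in $\R^{n-1}$. Partition $\partial K$ into finitely many connected semi-algebraic analytic manifolds $Z$ on which the multiplicity of $a$ is constant.

The conormal bundle of $Z$ has dimension $n-1$. Let $S_Z$ be its semi-algebraic subset consisting of the pairs $(v,y)$ such that the linear function $y$ attains its minimum over $K$ at $v$. The images of the sets $S_Z$ under the projection $(v,y)\mapsto y$ cover all covectors. By Sard's lemma and a count of dimensions, almost every $y$ comes from an interior point $(v,y)$ of some $S_Z$ at which this projection is regular.

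Regularity means that the Hessian of $y|_Z$ at $v$ is non-degenerate, so $(Z,v)$ is non-degenerate. Pass to the coordinates $(\xi_0,z,w)$ at $v$. Since $(v,y)$ is an interior point, an open set of covectors $y'$ satisfies $y'\cdot w\geqslant0$ on $\Gamma$. By Lemma~\ref{boundary}~b), they satisfy it on $\Gamma(a_v)$ too. Therefore $\Gamma(a_v)$ contains no line in the $w$-space, and $a_v$ is complete. If $\mu=m$, then $a$ is invariant under translation by $v$, which is excluded.

Finally, if $d=0$ for almost all $y$, then $K$ is the convex hull of finitely many points. $\Box$

\subsection{Classification in at most five variables}\label{classif}

\begin{proposition}\label{homog}
Let $a$ be a complete hyperbolic Huygens form in $n\leqslant5$ variables. Then either $n=4$ and $a=q$, or $n=5$ and $a=q\ell^k$ with $k\geqslant1$. Here $q$ is a quadratic form of rank four, and the linear form $\ell$ is independent of the four variables of $q$.
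\end{proposition}

\textbf{Proof.} We use induction on $n$. For $n=1$ the function $\xi^{-m}$ satisfies no equation with constant coefficients. For $n\geqslant2$, take $(Z,v)$ from Lemma~\ref{stratum} and apply Lemma~\ref{key}. Since $1\leqslant m-\mu$ and $d\leqslant n-2\leqslant3$, the second alternative of that lemma means that
\begin{equation}\label{second}
d=2,\qquad\mu=m-1 .
\end{equation}
In this case the Zariski closure $X$ of $Z$ is an irreducible surface. It is not a plane, because $Q\neq0$.

Let $n\leqslant4$. The first alternative is excluded by induction, so \eqref{second} holds and $n=4$. The surface $X$ is a component of $A$ of degree at least two and of multiplicity $m-1\geqslant1$. Hence $2(m-1)\leqslant m$, and $a$ is a non-degenerate quadratic form.

Let $n=5$. The first alternative is possible only if $d=0$ and $a_v$ is a quadratic form of rank four. By Lemma~\ref{boundary}~b) and the inclusion $\Gamma\subset\Gamma(a_v)$, the tangent cone to $\overline\Gamma$ at $v$ is the closure of $\Gamma(a_v)$. It is not polyhedral, so neither is $\Gamma$. We can then choose another pair, with $d>0$. Thus we may assume \eqref{second}. The form $a_v$ is complete in two variables, so $\mu\geqslant2$ and $m\geqslant3$.

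Since $2\mu>m$, each line joining two points of $X$ lies in $A$. The secant variety $S$ of $X$ therefore has dimension at most three. The cone over $X$ with vertex at a general point of $X$ has dimension three, so it coincides with $S$. The vertices of $S$ form a linear subspace. This subspace contains $X$, and hence $S$. So $S$ is a hyperplane $\{\ell=0\}$ contained in $A$.

Write $a=\ell^kq$ with $q$ not divisible by $\ell$. The restriction of $q$ to $S$ has degree $m-k$ and vanishes to order at least $m-1-k$ on $X$. Hence $2(m-1-k)\leqslant m-k$, that is, $\deg q\leqslant2$. By completeness, $q$ is a quadratic form of rank at least four. If its rank were five, then $q$ would be a complete Huygens form by Lemma~\ref{initial}. This contradicts the inequality $m\geqslant3$, which we have proved for all such forms in five variables. $\Box$

\begin{theorem}\label{T3}
The complete hyperbolic polynomials in $n\leqslant5$ variables that satisfy the strong Huygens principle are exactly those of types a) and b) listed in the Introduction.
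\end{theorem}

\textbf{Proof.} By Lemma~\ref{initial}, the principal part of such a polynomial $P$ is given by Proposition~\ref{homog}. A hyperbolic quadratic form of rank four is proportional to a Lorentz form. Let $\sigma$ be the form dual to $q$. Inside the light cone, the fundamental solution of the Klein--Gordon operator $q(\partial+\beta)+c$ equals
\begin{equation}\label{KG}
e^{-\beta\cdot x}\,c\,h(c\sigma(x)),
\end{equation}
where $h$ is an entire function with $h(0)\neq0$.

For $n=4$, completing the square gives $P=q(\xi+\beta)+c$. By \eqref{KG}, $c=0$.

Let $n=5$ and $a=q(\xi')\xi_5^k$. By \eqref{weaker}, $P$ has degree at most $k$ in $\xi_5$ and degree at most two in $\xi'$. For fixed real $\xi_5$ it grows at most linearly on the real cone $q(\xi')=0$. Its quadratic part in $\xi'$ is therefore a multiple of $q$. Thus
$$P=p(\xi_5)\bigl[q(\xi'+\beta(\xi_5))+c(\xi_5)\bigr],$$
where $\deg p=k\geqslant1$, and the rational functions $\beta$ and $c$ are bounded at infinity.

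For large $|\xi_5|$, take the inverse Laplace transform of $1/P$ in $\xi'$. At a point $x'$ inside the light cone it equals \eqref{KG} divided by $p(\xi_5)$. This function of $\xi_5$ is holomorphic at infinity and vanishes there. It is annihilated by $R(-x',\partial_5)$, which is non-zero for general $x'$. Hence it extends to an entire function, and so it is zero. This gives $c\equiv0$.

Conversely, the polynomials of types a) and b) satisfy \eqref{weaker}, so they are hyperbolic. Their reciprocals are annihilated by $\sigma(\partial_1,\dots,\partial_4)$, since $\sigma(\partial)(1/q)=0$ in four variables. $\Box$

\subsection{More than five variables}\label{more}

\begin{theorem}\label{T4}
Let a hyperbolic operator of order $m$ in $n\geqslant3$ variables satisfy the strong Huygens principle. Suppose that $A$ has a real point at which $da\neq0$ and the second fundamental form is non-degenerate. Then $n$ is even and $m\leqslant n/2$. The bound is attained for every even $n\geqslant4$.
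\end{theorem}

\textbf{Proof.} Apply Lemma~\ref{key} to the principal part, with $d=n-2$ and $\mu=1$. Here $a_v$ is a linear form in one variable, so the first alternative fails. The second gives the claim. For $m=n/2$, the reciprocal of the hyperbolic form $\xi_0^{\,m-2}(\xi_0w-z\cdot z)$ is annihilated by $4\partial_0\partial_w-\sum_j\partial_{z_j}^2$. $\Box$

\begin{example}
This is a variant of G{\aa}rding's construction~\cite{Gar47}. Let $n\geqslant6$ and $m=\lfloor n/2\rfloor$, so that $2m\leqslant n\leqslant m^2$. Restrict the determinant to a general $n$-dimensional space of Hermitian $m\times m$ matrices containing the identity. The resulting form $a$ is hyperbolic and complete. It is irreducible by Bertini's theorem. For positive definite $\xi$ we have
$$\frac1{a(\xi)}=\pi^{-m}\int_{\C^m}e^{-u^*\xi u}\,du .$$
Hence the fundamental solution is supported in the image of $\C^m/U(1)$, whose dimension is at most $2m-1<n$.

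So irreducible complete Huygens forms of degree at least three exist for every $n\geqslant6$. By Proposition~\ref{homog}, they exist for no smaller $n$. Their fundamental solutions vanish in all chambers. Consequently, strict hyperbolicity cannot be omitted from Theorem~\ref{T2}.
\end{example}

\end{document}
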